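\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\uq}{U_q(\widehat{\mathfrak{sl}}_2)}
\newcommand{\Rc}{\check{R}}
\DeclareMathOperator*{\res}{res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{A level one proof of the coset construction\\
for the deformed Virasoro algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The coset current of Jimbo and Shiraishi is identified, on each space of
highest weight vectors, with a bilinear expression in level one vertex
operators of $\uq$. This gives a short proof that it satisfies the deformed
Virasoro relation. The only correlation functions needed as input are two
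point functions.
\end{abstract}

\section{Introduction}

The deformed Virasoro algebra (DVA) of \cite{SKAO} is generated by the modes
of a current $T(z)=\sum_{n\in\Z}T_nz^{-n}$. With $y=z_2/z_1$, the relation is
\begin{align}
&f(y)T(z_1)T(z_2)-f(y^{-1})T(z_2)T(z_1)\nonumber\\
&\qquad=\frac{(x^{r-1}-x^{1-r})(x^r-x^{-r})}{x-x^{-1}}
\bigl(\delta(x^{-2}y)-\delta(x^2y)\bigr),\label{DVA}\\
&f(y)=\frac1{1-y}\,
\frac{(x^{2r}y;x^4)_\infty(x^{2-2r}y;x^4)_\infty}
{(x^{2r+2}y;x^4)_\infty(x^{4-2r}y;x^4)_\infty},\nonumber
\end{align}
where $\delta(y)=\sum_{n\in\Z}y^n$ and
$(y;p_1,\dots,p_j)_\infty=\prod_{n_1,\dots,n_j\ge0}(1-yp_1^{n_1}\cdots p_j^{n_j})$.

Jimbo and Shiraishi \cite{JS} realized \eqref{DVA}, for $r=k+3$, on the tensor
product $V(\la)\otimes V(\La_i)$ of integrable $\uq$-modules of levels $k$ and
$1$. Their current is a residue of a product $\psi(z_1)\psi(z_2)$ of the vertex
operators (VO's) of \cite{JMO}. Their proof, the only one known to us, works
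with four $\psi$'s. It uses the pole structure of level $k$ four point functions
and their elliptic connection matrices. A double pole has to be cancelled, and a
triple residue has to be reordered; the last step is justified in the errata to
\cite{JS}.

Bershtein and Gonin \cite{BG} later found a realization of \eqref{DVA} on
$V(\La_i)$ alone. It has the form
\begin{equation}\label{BGform}
d_+\Psi^*_+(az)\Phi_+(z)+d_-\Psi^*_-(az)\Phi_-(z),
\end{equation}
where $\Phi$ and $\Psi^*$ are the level one VO's of types I and II. For this
current the check of \eqref{DVA} is short, because the two types commute up to a
scalar.

The point of this note is that the first realization is a restriction of the
second. A highest weight vector $w\in V(\la)\otimes V(\La_i)$ is determined by
its component $(\langle\la|\otimes\id)w\in V(\La_i)$. We show that the coset
current acts on this component by \eqref{BGform}. The reason is that the residue
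of the level $k$ factor is expressed by the universal $R$ matrix, which acts
diagonally on $w$. Thus the level $k$ module disappears before two currents are
multiplied, and no connection matrix, double pole or iterated residue occurs. The
normalization of $T(z)$, for which \cite{JS} needs a separate computation, is
read off at once.

We have not seen this identification elsewhere, but its ingredients are known.
Passing from $w$ to its leading component is the usual way to classify VO's
\cite{DJO}. Evaluating the $R$ matrix on highest weight vectors is the idea
behind the $q$-KZ equation \cite{FR}, and \eqref{miki} below is a variant of
Miki's formula \cite{Miki}. The relation \eqref{DVA} for \eqref{BGform} is due to
\cite{BG}. We prove it in full in Section~\ref{sec:c3}, by a rearrangement of
their computation. No result of \cite{JS} or \cite{BG} is assumed.

\section{Vertex operators and the $R$ matrix}

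\subsection{Notation}

Fix $0<x<1$ and an integer $k\ge1$. Put $q=-x$, $r=k+3$, $p=q^{2(k+2)}$, and
choose a square root of $q$. We use the coproduct
\[
\Delta e_j=e_j\otimes1+t_j\otimes e_j,\qquad
\Delta f_j=f_j\otimes t_j^{-1}+1\otimes f_j,\qquad
\Delta t_j=t_j\otimes t_j,
\]
where $t_j=q^{h_j}$ and $j=0,1$. An intertwiner is a map commuting with these
generators. The module $V_z=\C v_+\oplus\C v_-$ has
$t_1v_\pm=t_0^{-1}v_\pm=q^{\pm1}v_\pm$, and the nonzero actions of $e_j,f_j$ are
\[
e_1v_-=v_+,\quad f_1v_+=v_-,\quad e_0v_+=zv_-,\quad f_0v_-=z^{-1}v_+.
\]
Set
\[
s=\sum_{\ve=\pm}s_\ve\,v_\ve\otimes v_{-\ve},\qquad s_+=1,\quad s_-=x,
\]
and let $s^t$ be the row vector with the same entries. Throughout, $y$ stands for
$z_2/z_1$. The maps $s:\C\to V_{q^2z}\otimes V_z$ and
$s^t:V_z\otimes V_{q^2z}\to\C$ are intertwiners, and so is the six vertex matrix
\[
\Rc(y)=(y-q^2)+(1-y)ss^t:\ V_{z_1}\otimes V_{z_2}\longrightarrow V_{z_2}\otimes V_{z_1}.
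\]
We write $P$ for the flip of two tensor factors.

Let $\la=\la_l=(k+1-l)\La_0+(l-1)\La_1$ with $1\le l\le k+1$. The symbol
$\la_\pm=\la_{l\pm1}$ is used only when $1\le l\pm1\le k+1$. Let $V(\la)$ be the
irreducible module with highest weight vector $|\la\rangle$ and dual vector
$\langle\la|$, and put $F_i=V(\La_i)$. The VO's are the intertwiners
\cite{FR,DJO}
\begin{gather*}
\Phi^{(\la_\pm,\la)}(z):V(\la)\to V(\la_\pm)\otimes V_z,\\
\Phi(z):F_i\to F_{1-i}\otimes V_z,\qquad \Psi^*(z):V_z\otimes F_i\to F_{1-i}.
\end{gather*}
Here $\Phi(z)$ without superscripts is the case $k=1$ of the first one.
Components are defined by $\Phi=\sum\Phi_\ve\otimes v_\ve$ and
$\Psi^*_\ve=\Psi^*(v_\ve\otimes\cdot)$, and we normalize by
\[
\langle\la_\pm|\Phi^{(\la_\pm,\la)}_\mp(z)|\la\rangle
=\langle\La_1|\Psi^*_+(z)|\La_0\rangle
=\langle\La_0|\Psi^*_-(z)|\La_1\rangle=1.
\]
Our VO's contain only integer powers of $z$. The coefficient of $z^n$ raises the
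degree (the number of $f_0$'s) by $n$. Operator identities are meant for matrix
elements.

\subsection{Properties of the vertex operators}

Put $\{z\}=(z;x^4,p)_\infty$ and
\[
\beta(z)=\frac{(qz;q^4)_\infty}{(q^3z;q^4)_\infty},\qquad
\eta_I(z)=\frac{\{px^2z\}^2}{\{px^4z\}\{pz\}}.
\]
We quote three standard facts, rewritten in the above normalization.

\begin{enumerate}
\item[(a1)] \emph{Level one two point functions} \cite[\S6]{DFJMN}, \cite{JM}.
The nonzero expectation values in the state $|\La_i\rangle$ are
\[
\begin{array}{l|cc}
&\ve=+&\ve=-\\ \hline
\beta(q^3y)\,\langle\Phi_\ve(z_1)\Phi_{-\ve}(z_2)\rangle&(xy)^i&x^{1-i}\\[2pt]
\beta(q^{-3}y)\,\langle\Psi^*_\ve(z_1)\Psi^*_{-\ve}(z_2)\rangle&x^{i-1}&(y/x)^i\\[2pt]
\beta(y)\,\langle\Psi^*_\ve(z_1)\Phi_\ve(z_2)\rangle&1&y^i\\[2pt]
\beta(y)\,\langle\Phi_\ve(z_1)\Psi^*_\ve(z_2)\rangle&y^i&1
\end{array}
\]

\item[(a2)] \emph{The two point $q$-KZ equation} \cite{FR},
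\cite[Appendix 1]{IIJMNT}. The nonzero power series
\[
G(y)=\eta_I(y)\langle\la|\Phi^{(\la,\la_\pm)}(z_1)\Phi^{(\la_\pm,\la)}(z_2)|\la\rangle,
\]
with values in the span of $v_+\otimes v_-$ and $v_-\otimes v_+$, converges near
$y=0$ and satisfies
\begin{equation}\label{qKZ}
G(y/p)=q^{1\pm l}\,(t_1^{-l}\otimes1)\,\frac{P\Rc(y)}{y-q^2}\,G(y).
\end{equation}

\item[(a3)] \emph{The universal $R$ matrix} \cite{Dr}; see \cite[\S2.1]{JKOS} for
our coproduct. Let $M$ be an integrable highest weight module, or a tensor product
of such, of total level $c$. Then $\mathcal R^{-1}P$ gives an intertwiner
\[
A_M(z):V_z\otimes M\longrightarrow M\otimes V_{q^{-c}z},
\]
which is a finite sum on each vector. It satisfies
\begin{align}
&A_{M\otimes M'}(z)=(\id\otimes A_{M'}(q^{-c}z))(A_M(z)\otimes\id),\label{hex}\\
&A_M(z)(v_\ve\otimes w)=q^{\ve n/2}\,w\otimes v_\ve
\quad\text{if } e_0w=e_1w=0,\ t_1w=q^nw.\label{diag}
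\end{align}
These express $(\Delta\otimes\id)\mathcal R=\mathcal R_{13}\mathcal R_{23}$ and
the triangularity of $\mathcal R$.
\end{enumerate}

Expectation values determine operators by the following familiar argument
(cf.\ \cite[\S6.6]{DFJMN}).

\begin{lem}\label{rigid}
Let $\Theta:W\otimes V(\la)\to V(\mu)\otimes W'$ be an intertwiner, at any level,
where $W,W'$ are (possibly empty) tensor products of modules $V_{z_j}$. Each matrix
element of $\Theta$ is a linear combination of the components of
$\langle\mu|\Theta|\la\rangle$. The coefficients are Laurent polynomials in the
$z_j$ and do not depend on $\Theta$.
\end{lem}

\begin{proof}
It suffices to treat
$\langle\mu|e_{j_1}\cdots e_{j_m}\,\Theta\,f_{j'_1}\cdots f_{j'_n}|\la\rangle$.
Move a generator adjacent to $\Theta$ across it, and use
$e_j|\la\rangle=0$ and $\langle\mu|f_j=0$. All resulting terms have smaller $m+n$.
\end{proof}

Define a column vector $X$ and a row vector $Y$ of operators on $F_i$, and two
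further operators $N_\pm$, by
\begin{gather*}
X(z_1,z_2)=\beta(q^3y)\Phi(z_1)\Phi(z_2),\qquad
Y(z_1,z_2)=\beta(q^{-3}y)\Psi^*(z_1)\Psi^*(z_2),\\
N_\ve(z_1,z_2)=\beta(y)\Psi^*_\ve(z_1)\Phi_\ve(z_2).
\end{gather*}
By (a1) and Lemma \ref{rigid} their matrix elements are Laurent polynomials, so
they may be evaluated at any nonzero $z_1,z_2$. On $F_i$ we have
\begin{gather}
\beta(y)\Phi_\ve(z_1)\Psi^*_{\ve'}(z_2)
=y^i\beta(y^{-1})\Psi^*_{\ve'}(z_2)\Phi_\ve(z_1),\tag{b1}\\[4pt]
\begin{aligned}
\Rc(y)X(z_1,z_2)&=y^{i}(1-q^2y)X(z_2,z_1),\\
Y(z_2,z_1)\Rc(y)&=y^{-i}(1-q^2y)Y(z_1,z_2),
\end{aligned}\tag{b2}\\[4pt]
s^tX(z,q^2z)=x^i(1+x^2)\,\id,\qquad Y(z,q^2z)=x^{i-1}s^t\otimes\id.\tag{b3}
\end{gather}
Indeed, in each equation both sides are intertwiners, and the table in (a1) shows
that they have the same expectation value.

\section{The coset current}

\subsection{Definition}

The operator of \cite{JMO} is
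\[
\psi^{(\mu,\la)}(z)=\sum_\ve\Phi^{(\mu,\la)}_\ve(z)\otimes\Psi^*_\ve(z):\
V(\la)\otimes F_i\longrightarrow V(\mu)\otimes F_{1-i}.
\]
It is a composition of two intertwiners. With
\[
\eta(z)=\eta_I(z)\frac{(x^2z;x^4)_\infty}{(z;x^4)_\infty}
=\frac{\eta_I(z)\beta(q^{-3}z)}{1-q^{-2}z},\qquad
\rho(z)=z^{\frac r{2r-2}}\frac{\eta(z)}{\eta(z^{-1})},
\]
the current of \cite{JS} on $V(\la)\otimes F_i$ is
\begin{equation}\label{Tdef}
T_\pm(z)=\res_{z'=z}\frac{1}{\rho(px^{-2}z'/z)}\,
\psi^{(\la,\la_\pm)}(x^{r-2}z')\,\psi^{(\la_\pm,\la)}(x^{2-r}z)\,\frac{dz'}{z'}.
\end{equation}
We shall see that the pole is simple. The fractional powers attached to the VO's in
\cite{JS} multiply the integrand by a power of the ratio of the two arguments, so
they change $T_\pm(z)$ only by a nonzero constant.

For a dominant integral weight $\nu$ of level $k+1$, let
\[
\Omega_\nu=\{w\in V(\la)\otimes F_i\mid
e_jw=0,\ t_jw=q^{\langle h_j,\nu\rangle}w\ \ (j=0,1)\}.
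\]
Then $V(\la)\otimes F_i=\bigoplus_\nu V(\nu)\otimes\Omega_\nu$. The modes of
$T_\pm(z)$ are intertwiners, and hence preserve each $\Omega_\nu$.

\subsection{The DVA relation}

Write $\langle h_1,\nu\rangle=m-1$. We may assume $l+m\equiv i\bmod2$, since
otherwise $\Omega_\nu=0$. Define a current on $F_i$ by
\begin{equation}\label{Sdef}
S(z)=\sum_\ve d_\ve N_\ve(az,z),\qquad
a=q^{2r-1},\qquad d_\ve=q^{((2r-1)i-\ve(l+m))/2}.
\end{equation}
This is the precise form of \eqref{BGform}. Note that $d_+d_-=a^i$. Let
$\pi=\langle\la|\otimes\id:\Omega_\nu\to F_i$.

\begin{prop}\label{main}\
\begin{enumerate}
\item[(c1)] The map $\pi$ is injective.
\item[(c2)] The pole in \eqref{Tdef} is simple. There is a constant $B_\pm\ne0$,
independent of $\nu$, such that
\[
\pi\,T_\pm(z)=B_\pm\,S(-x^{-r-1}z)\,\pi\qquad\text{on }\Omega_\nu.
\]
\item[(c3)] The current $S(z)$ satisfies \eqref{DVA} on $F_i$.
\end{enumerate}
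\end{prop}

We prove this in Section \ref{sec:proof}. It gives the main result of \cite{JS},
with the same normalization.

\begin{thm}[Jimbo--Shiraishi]\label{JSthm}
Put $l_0=l$ and $l_1=r-1-l$. Define $C_\pm$ by
\[
\langle T_\pm(z)\rangle=C_\pm(x^{l_i}+x^{-l_i}),
\]
the expectation value being taken in $|\la\rangle\otimes|\La_i\rangle$. Then
$C_\pm\neq0$, and $T(z)=C_\pm^{-1}T_\pm(z)$ does not depend on the sign. It
satisfies \eqref{DVA} on every $\Omega_\nu$, and hence on $V(\la)\otimes F_i$.
\end{thm}

\begin{proof}
The vector $|\la\rangle\otimes|\La_i\rangle$ has $m=l+i$, so $d_+=q^{-l_0}$ for
$i=0$ and $d_+=q^{l_1}$ for $i=1$. By (a1),
\[
\langle\La_i|S(z)|\La_i\rangle=d_++a^{-i}d_-=q^{l_i}+q^{-l_i}.
\]
Thus (c2) gives $C_\pm=(-1)^{l_i}B_\pm$, and on every $\Omega_\nu$ we have
\begin{equation}\label{TS}
\pi\,T(z)=(-1)^{l_i}S(-x^{-r-1}z)\,\pi.
\end{equation}
Relation \eqref{DVA} is unaffected by rescaling $z$ or by changing the sign of the
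current. The theorem now follows from (c1) and (c3).
\end{proof}

Multiplying \eqref{DVA} by $(1-x^2y)(1-x^{-2}y)$ shows that the matrix elements of
$f(y)T(z_1)T(z_2)$ are symmetric rational functions, with at most simple poles at
$y=x^{\pm2}$ and no others in $\C^\times$. Their residues are given by
\eqref{DVA}. So the analytic statements of \cite[Proposition 3.2]{JS} follow as
well.

\subsection{Example}

Take $i=1$, $l\ge2$ and $m=l-1$. The degree zero part of $\Omega_\nu$ is spanned by
a vector $w$ with $\pi w=f_1|\La_1\rangle$. By (a1) and the intertwining property,
the expectation values of $N_+$ and $N_-$ in $f_1|\La_1\rangle$ are $y$ and $1$.
Hence \eqref{TS} gives
\[
T_0w=(-1)^{r-1-l}(a^{-1}d_++d_-)w=(x^{r+l-1}+x^{1-r-l})w.
\]
This is the value $x^{lr-m(r-1)}+x^{-lr+m(r-1)}$ attached to the entry $(l,m)$ of
the Kac table.

\section{Proof of Proposition \ref{main}}\label{sec:proof}

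\subsection{Proof of (c1)}

Let $w\in\Omega_\nu$, and let $\xi$ be a weight vector in the restricted dual of
$V(\la)$. Since $e_jw=0$, we have
$(\xi e_j\otimes\id)w=-e_j(\xi t_j\otimes\id)w$. Thus $(\xi\otimes\id)w=0$ implies
$(\xi e_j\otimes\id)w=0$. The vectors $\langle\la|e_{j_1}\cdots e_{j_n}$ span the
restricted dual, so $\pi w=0$ implies $w=0$.

\subsection{Proof of (c2)}

Put $z_1=x^{r-2}z'$ and $z_2=x^{2-r}z$. The point $z'=z$ corresponds to $y=y_0$,
where $y_0=q^2/p=q^{-2k-2}$.

\medskip\noindent\emph{Step 1: the residue of the two point function.}
Equation \eqref{qKZ} continues $G$ meromorphically to $\C$. It shows that $G$ is
holomorphic for $|y|<y_0$ and has at most a simple pole at $y_0$. Since
$\Rc(q^2)=(1-q^2)ss^t$ and $Ps=-(t_1\otimes1)s$, we get
\begin{equation}\label{resG}
\res_{y=y_0}G(y)\,dy=\gamma\,(t_1^{1-l}\otimes1)s
\end{equation}
for some constant $\gamma$.

Suppose that $\gamma=0$. Then \eqref{qKZ} shows that $G$ is entire. It has
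polynomial growth, because the matrix in \eqref{qKZ} is bounded at infinity. So $G$
is a polynomial, of degree $n\ge0$ say. At $y=\infty$ that matrix is triangular on
the weight zero space, with eigenvalues $q^2$ and $q^{2\pm2l}$. One of them must
equal $p^{-n}$. This forces the lower sign and $n(k+2)=l-1$, which is impossible
because then $2\le l\le k+1$. Hence $\gamma\ne0$.

\medskip\noindent\emph{Step 2: the residue of the level $k$ operator.}
By Lemma \ref{rigid}, the operator
$\eta_I(y)\Phi^{(\la,\la_\pm)}(z_1)\Phi^{(\la_\pm,\la)}(z_2)$ also has a simple pole
at $y=y_0$. Its residue, with $z_2$ fixed, is an intertwiner
\[
K=\sum K_{\ve\ve'}\otimes v_\ve\otimes v_{\ve'}:\
V(\la)\longrightarrow V(\la)\otimes V_{q^{2k+2}z_2}\otimes V_{z_2}.
\]
The factor $1/\rho(y^{-1})$ in \eqref{Tdef} is $\eta_I(y)\beta(q^{-3}y)$ times a
function which is holomorphic and nonzero at $y_0$. Therefore the pole in
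\eqref{Tdef} is at most simple, and for some constant $b\ne0$
\begin{equation}\label{TK}
T_\pm(z)=b\sum_{\ve,\ve'}K_{\ve\ve'}\otimes Y_{\ve\ve'}(q^{2k+2}z_2,z_2).
\end{equation}

Define operators $L_{\ve\ve'}$ on $V(\la)$ by
$A_{V(\la)}(q^kz_2)(v_\ve\otimes u)=\sum_{\ve'}L_{\ve\ve'}u\otimes v_{\ve'}$. We
claim that
\begin{equation}\label{KL}
\langle\la|K_{\ve\ve'}=\gamma\,q^{-\ve(l-1)/2}s_\ve\,\langle\la|L_{-\ve,\ve'}.
\end{equation}
Regard the two sides as maps $V(\la)\to V_{q^{2k+2}z_2}\otimes V_{z_2}$. They agree
on $|\la\rangle$ by \eqref{diag} and \eqref{resG}, so it suffices to check that both
commute with $f_0$ and $f_1$. For the left side this follows from
$\langle\la|f_j=0$. The right side is obtained from the intertwiner
\[
u\longmapsto(\id\otimes A_{V(\la)}(q^kz_2))(s\otimes u)
\in V_{q^{k+2}z_2}\otimes V(\la)\otimes V_{z_2}
\]
by applying $\gamma\,t_1^{(1-l)/2}\otimes\langle\la|\otimes\id$. Applying
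$\langle\la|$ turns the action of $f_j$ into
$q^{-\langle h_j,\la\rangle}f_j\otimes t_j^{-1}+1\otimes f_j$. Conjugation by
$t_1^{(1-l)/2}$ multiplies $f_1$ by $q^{l-1}$ and $f_0$ by $q^{1-l}$. In the first
factor this leaves $f_1$ and $q^{-k}f_0$ acting on $V_{q^{k+2}z_2}$, which is the
action on $V_{q^{2k+2}z_2}$. This proves \eqref{KL}.

\medskip\noindent\emph{Step 3: the action on a highest weight vector.}
There is a constant $\kappa\neq0$ such that
\begin{equation}\label{miki}
\Psi^*(z_2)=\kappa\,(\id\otimes s^t)\,(\Phi(q^{-3}z_2)\otimes\id)\,A_{F_i}(z_2).
\end{equation}
Indeed, $\Psi^*(z_2)$ and the composition on the right are intertwiners
$V_{z_2}\otimes F_i\to F_{1-i}$. Between highest weight vectors the weights allow
only one component. For both maps it is a nonzero constant, by \eqref{diag} and
our normalization. So Lemma \ref{rigid} applies.

Let $w\in\Omega_\nu$, and apply
$(\id\otimes\Psi^*(z_2))(A_{V(\la)}(q^kz_2)\otimes\id)$ to $v_{-\ve}\otimes w$.
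After substituting \eqref{miki}, the two operators $A$ combine by \eqref{hex} into
$A_{V(\la)\otimes F_i}(q^kz_2)$. This acts on $v_{-\ve}\otimes w$ by \eqref{diag}.
Thus
\[
\sum_{\ve'}\bigl(L_{-\ve,\ve'}\otimes\Psi^*_{\ve'}(z_2)\bigr)w
=\kappa\,q^{-\ve(m-1)/2}s_\ve\,\bigl(\id\otimes\Phi_\ve(q^{-3}z_2)\bigr)w.
\]
Now apply $\langle\la|\otimes\beta(q^{-3}z_2/\zeta)\Psi^*_\ve(\zeta)$, where $\zeta$
is a new variable. Using \eqref{KL} and $s_\ve^2=q^{1-\ve}$, we obtain
\[
\sum_{\ve'}\bigl(\langle\la|K_{\ve\ve'}\otimes Y_{\ve\ve'}(\zeta,z_2)\bigr)w
=\gamma\kappa\,q^{1-\ve(l+m)/2}\,N_\ve(\zeta,q^{-3}z_2)\,\pi w.
\]
The matrix elements on both sides are Laurent polynomials, so we may set
$\zeta=q^{2k+2}z_2=aq^{-3}z_2$. Sum over $\ve$, and compare with \eqref{TK} and
\eqref{Sdef}. Since $q^{-3}z_2=-x^{-r-1}z$, this is (c2), with
$B_\pm=b\gamma\kappa\,q^{1-(2r-1)i/2}\neq0$.

\subsection{Proof of (c3)}\label{sec:c3}

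Keep the numbers $d_\pm$ fixed, put $D=\mathrm{diag}(d_+,d_-)$, and let $a$ be an
indeterminate for the moment. Set
\[
f_a(y)=\frac{\beta(ay)\beta(y/a)}{1-y},\qquad Q(y)=y+y^{-1}-x^2-x^{-2}.
\]
Then $f_a=f$ at $a=q^{2r-1}$. The definition of $\beta$ gives
\begin{equation}\label{beta}
\beta(q^3y)\beta(q^{-3}y)=\frac{yQ(y)}{1-y},\qquad \beta(z)\beta(q^2z)=1-qz.
\end{equation}
In $f_a(y)S(z_1)S(z_2)$, the two middle VO's act on $F_{1-i}$ and come with the
factor $\beta(ay)$. Exchange them by (b1). With the first identity in \eqref{beta},
this gives
\begin{equation}\label{QSS}
Q(y)f_a(y)S(z_1)S(z_2)=H(z_1,z_2),
\end{equation}
where
\[
H(z_1,z_2)=a^{1-i}\beta\Bigl(\frac1a\Bigr)^2\beta\Bigl(\frac ya\Bigr)
\beta\Bigl(\frac1{ay}\Bigr)\cdot y^{-i}\,Y(az_1,az_2)(D\otimes D)X(z_1,z_2).
\]
This is an identity of formal series. Up to a monomial, the scalar factors not used
in (b1) are power series in $y$ and $a^{-1}$, and such series may be multiplied with
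the VO's in either order. In a matrix element of $H$, the coefficient of each power
of $a$ is a Laurent polynomial in $z_1,z_2$, since only finitely many states between
$Y$ and $X$ contribute to it. We argue with these coefficients.

The matrix $D\otimes D$ multiplies $s$ and $s^t$ by $d_+d_-$, so it commutes with
$\Rc(y)$. Evaluate $Y(az_2,az_1)\Rc(y)(D\otimes D)X(z_1,z_2)$ by each of the two
relations (b2), and cancel $1-q^2y$. The result is
\[
H(z_1,z_2)=H(z_2,z_1).
\]
By (b3) and the second identity in \eqref{beta},
\[
H(z,x^2z)=a^{-i}d_+d_-\,(a+a^{-1}-q-q^{-1})(x+x^{-1})\,\id,
\]
and by symmetry $H(z,x^{-2}z)$ has the same value.

By \eqref{QSS} and the symmetry of $H$ and $Q$, the series $f_a(y)S(z_1)S(z_2)$ and
$f_a(y^{-1})S(z_2)S(z_1)$ are the expansions of $H/Q$ at $y=0$ and at $y=\infty$.
The two expansions of $1/Q$ differ by
$(\delta(x^{-2}y)-\delta(x^2y))/(x^{-2}-x^2)$. Hence
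\begin{align*}
&f_a(y)S(z_1)S(z_2)-f_a(y^{-1})S(z_2)S(z_1)\\
&\qquad=a^{-i}d_+d_-\,\frac{a+a^{-1}-q-q^{-1}}{q-q^{-1}}
\bigl(\delta(x^{-2}y)-\delta(x^2y)\bigr).
\end{align*}
In each matrix element of this identity, the coefficient of a monomial in $z_1,z_2$
is a Laurent polynomial in $a$. We may therefore put $a=q^{2r-1}=-x^{2r-1}$. Then
$a^{-i}d_+d_-=1$, and the fraction becomes
$(x^{r-1}-x^{1-r})(x^r-x^{-r})/(x-x^{-1})$. This is \eqref{DVA}. \qed

\end{document}
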